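\documentclass[reqno,12pt]{amsart}
\usepackage[hmargin=30mm,top=28mm,bottom=28mm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[$\Omega$-bounds for modified Dirichlet characters]{$\Omega$-bounds for the partial sums of modified Dirichlet characters via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a completely multiplicative function that differs from a primitive Dirichlet character exactly at the primes of a finite set $S$, and has modulus $1$ at those primes. Aymone, Chaves and Ramos showed that $\sum_{n\leq x}f(n)=\Omega((\log x)^{(|S|-3)/2})$, using zero free regions, linear forms in logarithms and discrepancy estimates. We give a short elementary proof, which also raises the exponent to $|S|/2$. It needs only Gauss sums, Bessel's inequality and M\"obius inversion.
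\end{abstract}

\maketitle

\section{Introduction.}

This note concerns $\Omega$-bounds\footnote{For a positive function $B$, the statement $A(x)=\Omega(B(x))$ means that $A(x)/B(x)$ does not tend to $0$ as $x\to\infty$.} for sums of the following functions. Take a Dirichlet character $\chi$ and a finite set of primes $S$. At each $p\in S$ replace $\chi(p)$ by a different number $f(p)$ in the closed unit disc, keep $f(p)=\chi(p)$ at the other primes, and extend $f$ by complete multiplicativity. The result is called a modification of $\chi$ with modification set $S$.

Interest in these functions comes from the Erd\H{o}s Discrepancy Problem. By a theorem of Tao \cite{tao}, no completely multiplicative function with values on the unit circle has bounded partial sums. Modified characters show that the growth can nevertheless be very slow: if $\chi$ is non-principal, then $\sum_{n\leq x}f(n)\ll(\log x)^{|S|}$ (see \cite{aymone}).

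In the other direction, Borwein, Choi and Coons \cite{bcc} obtained the bound $\Omega(\log x)$ for certain quadratic characters modified at one prime. Suppose that $\chi$ is primitive and that $|f(p)|=1$ on $S$. Klurman, Mangerel, Pohoata and Ter\"av\"ainen \cite{kmpt} extended this bound to every non-empty $S$, and their Conjecture, in the form given to it by Aymone \cite{aymone}, predicts $\Omega((\log x)^{|S|})$. Some cases are settled in \cite{aymone}. For general $f$ and large $|S|$, the best result we know of is the bound $\Omega((\log x)^{(|S|-3)/2})$ of Aymone, Chaves and Ramos \cite[Theorem 1.1]{acr}. We prove it in the following stronger form.

\begin{theorem}\label{main}
Suppose that $\chi$ is a primitive character modulo $q$, that $f$ is a modification of $\chi$ with modification set $S$, and that $|f(p)|=1$ for all $p\in S$. Then
$$\sum_{n\leq x}f(n)=\Omega((\log x)^{|S|/2}).$$
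Moreover, if $q>1$ and $P=\prod_{p\in S}p$, then for every integer $K\geq1$
\begin{equation}\label{explicit}
\max_{x\leq qP^{K+1}}\Big|\sum_{n\leq x}f(n)\Big|\geq\frac{\sqrt q}{2\pi}\,K^{|S|/2}\prod_{p\in S}\frac{|f(p)-\chi(p)|}{3}.
\end{equation}
\end{theorem}

The proof in \cite{acr} bounds a mean square from below by finding many points near the imaginary axis where the Dirichlet series of $f$ is large. For this it uses the functional equation, the Vinogradov--Korobov zero free region, Baker's Theory and the Erd\H{o}s--Tur\'an--Koksma inequality. We also bound a mean square, but first we discard the integers divisible by $p^{K+1}$ for some $p\in S$. This costs at most a factor $2^{|S|}$, whatever the value of $K$, and it makes the partial sums exactly periodic. What remains is a finite computation with no error terms, based on:
\begin{itemize}
\item Gauss sums of primitive characters;
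\item Bessel's inequality for periodic functions;
\item M\"obius inversion.
\end{itemize}

The closest earlier argument known to us is that of the Polymath5 project and Tao \cite[Section 4]{tao}. There Gauss sums show that the dilates of a primitive character, by integers composed of primes dividing its modulus, are orthogonal, so that each scale makes its own contribution to a mean square. For primes not dividing the modulus this orthogonality fails. The remedy, M\"obius inversion, is borrowed from the theory of dilated functions: Lemma \ref{dilates} below is a finite variant of the lower Riesz bound for dilates of a function with completely multiplicative Fourier coefficients, see Hedenmalm, Lindqvist and Seip \cite[Section 5]{hls}. Changing finitely many Euler factors at a bounded cost is a device found, in another form, in \cite[Lemma 2.1]{kmpt}. For empty $S$, \eqref{explicit} is the classical lower bound of Schur \cite{schur} for character sums.

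To summarize where the problem now stands, let $T$ be the number of $p\in S$ with $f(p)=1$ minus the number of $p\in S$ with $\chi(p)=1$. Put $A=T$ if $\chi$ is odd and $A=T-1$ if $\chi$ is even. The exponent $1$ in the next statement is due to \cite{kmpt}, the exponent $A$ to \cite{aymone}, and the exponent $|S|/2$ is Theorem \ref{main}.

\begin{theorem}
Under the hypotheses of Theorem \ref{main}, if $S$ is not empty, then
$$\sum_{n\leq x}f(n)=\Omega((\log x)^{D}),\qquad D=\max\{1,A,|S|/2\}.$$
\end{theorem}

Section \ref{notation} fixes the notation. Section \ref{proof} proves Theorem \ref{main} by bounding one periodic function from above and from below. None of the results mentioned so far is used there.

\section{Notation}\label{notation}

\subsection{Letters and symbols} The letter $p$ is reserved for primes, and $a,d,k,m,n$ for positive integers. The M\"obius function is $\mu$, and $e(t)=e^{2\pi it}$. For an arithmetic function $g$ and real $x,y\geq0$ we set
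$$M_g(x)=\sum_{n\leq x}g(n),\qquad M_g^*(y)=\max_{0\leq x\leq y}|M_g(x)|,\qquad \|g\|^2=\sum_{n\geq1}|g(n)|^2.$$

\subsection{Asymptotic notation} The symbols $\ll$, $\gg$, $\sim$ and $o$ have their usual meaning. Implied constants may depend on $f$ and $\chi$, but not on $K$.

\section{Proof of the main Theorem}\label{proof}

Let $f$, $\chi$, $q$, $S$ and $P$ be as in Theorem \ref{main}. Fix an integer $K\geq0$ and put $N=P^{K+1}$.

\subsection{Truncating the Dirichlet series of $f$} Define $h$ by
$$H(s)=\sum_{a\geq1}\frac{h(a)}{a^s}:=\prod_{p\in S}\Big(1-\frac{\chi(p)}{p^s}\Big)\Big(1+\frac{f(p)}{p^s}+\dots+\frac{f(p)^K}{p^{Ks}}\Big).$$
Then $h$ is multiplicative and supported on the divisors of $N$. For $p\in S$ and $1\leq j\leq K$ we have $h(p^j)=f(p)^{j-1}(f(p)-\chi(p))$. As $|f(p)|=1$, it follows that
\begin{equation}\label{norm h}
\|h\|^2=\prod_{p\in S}\sum_{j\geq0}|h(p^j)|^2\geq\prod_{p\in S}K|f(p)-\chi(p)|^2.
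\end{equation}
The function that we shall bound in two ways is
$$W(x):=\sum_{a\mid N}h(a)M_\chi(x/a),\qquad x\geq0.$$

\begin{lemma}\label{truncation}
For all $x\geq0$ we have $|W(x)|\leq2^{|S|}M_f^*(x)$.
\end{lemma}

\begin{proof}
For $\Re(s)>1$,
$$H(s)\sum_{n\geq1}\frac{\chi(n)}{n^s}=\prod_{p\in S}\Big(1-\frac{f(p)^{K+1}}{p^{(K+1)s}}\Big)\cdot\sum_{n\geq1}\frac{f(n)}{n^s}.$$
Indeed, on both sides the Euler factor is $\sum_{j=0}^Kf(p)^jp^{-js}$ at $p\in S$, and $(1-\chi(p)p^{-s})^{-1}$ at $p\notin S$. Adding the coefficients of $n^{-s}$ for $n\leq x$ gives
$$W(x)=\sum_{m\mid P}\mu(m)f(m)^{K+1}M_f(x/m^{K+1}).$$
This sum has $2^{|S|}$ terms, each of modulus at most $M_f^*(x)$.
\end{proof}

\subsection{The Fourier coefficients of a character sum} Assume that $q>1$. Then $\sum_{n=1}^q\chi(n)=0$, so $M_\chi$ has period $q$. Since $\chi$ is primitive, its Gauss sum $\tau(\chi)$ satisfies (see \cite[Theorem 9.7]{mv})
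$$\sum_{n=1}^q\chi(n)e(kn/q)=\overline\chi(k)\tau(\chi)\quad\text{for all }k,\qquad|\tau(\chi)|=\sqrt q.$$
Integrating $M_\chi$ term by term, we recover the coefficients of P\'olya's Fourier expansion: for $k\geq1$,
\begin{equation}\label{polya}
\frac1q\int_0^qM_\chi(x)e(kx/q)\,dx=\sum_{n=1}^q\chi(n)\frac{1-e(kn/q)}{2\pi ik}=c\,\frac{\overline\chi(k)}{k},
\end{equation}
where $c=-\tau(\chi)/(2\pi i)$ has modulus $\sqrt q/(2\pi)$.

\subsection{An application of Bessel's inequality} The next Lemma says that the dilates $M_\chi(x/a)$ cannot cancel much more than orthogonal functions would.

\begin{lemma}\label{dilates}
If $q>1$, then
$$\max_{0\leq x\leq qN}|W(x)|\geq\frac{\sqrt q}{2\pi}\Big(\frac23\Big)^{|S|}\|h\|.$$
\end{lemma}

\begin{proof}
Let $a$ and $d$ divide $N$, and consider the mean value of $M_\chi(x/a)e(x/(qd))$ over its period $[0,qN]$. The shift $x\mapsto x+qa$ multiplies this function by $e(a/d)$, so the mean is $0$ unless $d\mid a$. If $a=dk$, then the substitution $x=ay$ and \eqref{polya} show that the mean is $c\overline\chi(k)/k$. Hence, for $d\mid N$,
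$$\frac1{qN}\int_0^{qN}W(x)e\Big(\frac{x}{qd}\Big)dx=c\,b(d),\qquad\text{where}\quad b(d):=\sum_{k\geq1}\frac{\overline\chi(k)}{k}h(dk).$$
The last formula defines $b(d)$ for every $d$, and $b(d)=0$ if $d\nmid N$. The functions $e(x/(qd))$ with $d\mid N$ are orthonormal on $[0,qN]$ for the measure $dx/(qN)$, so Bessel's inequality gives
\begin{equation}\label{bessel}
|c|\,\|b\|\leq\max_{0\leq x\leq qN}|W(x)|.
\end{equation}

We now recover $h$ from $b$. For every $d$,
$$\sum_{m\mid P}\frac{\mu(m)\overline\chi(m)}{m}b(dm)=\sum_{n\mid N}\frac{\overline\chi(n)}{n}h(dn)\sum_{m\mid(n,P)}\mu(m)=h(d),$$
because $n=1$ is the only divisor of $N$ coprime to $P$. Each function $d\mapsto b(dm)$ has norm at most $\|b\|$, so by the triangle inequality
$$\|h\|\leq\|b\|\sum_{m\mid P}\frac1m=\|b\|\prod_{p\in S}\Big(1+\frac1p\Big)\leq\Big(\frac32\Big)^{|S|}\|b\|.$$
Together with \eqref{bessel}, this proves the Lemma.
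\end{proof}

\subsection{Completion of the proof} It remains to compare the two bounds for $W$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $q>1$ and $K\geq1$. By Lemma \ref{truncation}, Lemma \ref{dilates} and \eqref{norm h},
$$2^{|S|}M_f^*(qN)\geq\max_{0\leq x\leq qN}|W(x)|\geq\frac{\sqrt q}{2\pi}\Big(\frac23\Big)^{|S|}K^{|S|/2}\prod_{p\in S}|f(p)-\chi(p)|,$$
which is \eqref{explicit}. The product is positive, since $f(p)\neq\chi(p)$ on $S$. Given a large $y$, we take the largest $K$ with $qP^{K+1}\leq y$ (or $K=1$ if $S$ is empty) and obtain
\begin{equation}\label{all y}
M_f^*(y)\gg(\log y)^{|S|/2}.
\end{equation}
This also holds for the trivial character $q=1$, because Lemma \ref{truncation} with $K=0$ then gives $2^{|S|}M_f^*(y)\geq\sum_{a\mid P}\mu(a)\lfloor y/a\rfloor\sim y\prod_{p\in S}(1-1/p)$.

If $S$ is not empty, then $(\log x)^{|S|/2}$ increases to infinity. So $M_f(x)=o((\log x)^{|S|/2})$ would imply the same estimate for $M_f^*$, contrary to \eqref{all y}. If $S$ is empty, the claim is only that $M_f(x)$ does not tend to $0$, which is true because $f(n)=1$ whenever $n\equiv1\pmod q$. In all cases $M_f(x)=\Omega((\log x)^{|S|/2})$.
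\end{proof}

\begin{thebibliography}{9}

\bibitem{aymone}
{\sc M.~Aymone}, {\em $\Omega$-bounds for the partial sums of some modified Dirichlet characters}, Q. J. Math., 74 (2023), no.~4; arXiv:2210.06153.

\bibitem{acr}
{\sc M.~Aymone, A.~P. Chaves, and M.~E. Ramos}, {\em $\Omega$-bounds for the partial sums of some modified Dirichlet characters II}, arXiv:2503.18228 (2025).

\bibitem{bcc}
{\sc P.~Borwein, S.~K.~K. Choi, and M.~Coons}, {\em Completely multiplicative functions taking values in $\{-1,1\}$}, Trans. Amer. Math. Soc., 362 (2010), pp.~6279--6291.

\bibitem{hls}
{\sc H.~Hedenmalm, P.~Lindqvist, and K.~Seip}, {\em A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J., 86 (1997), pp.~1--37.

\bibitem{kmpt}
{\sc O.~Klurman, A.~P. Mangerel, C.~Pohoata, and J.~Ter\"av\"ainen}, {\em Multiplicative functions that are close to their mean}, Trans. Amer. Math. Soc., 374 (2021), pp.~7967--7990.

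\bibitem{mv}
{\sc H.~L. Montgomery and R.~C. Vaughan}, {\em Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, Cambridge, 2007.

\bibitem{schur}
{\sc I.~Schur}, {\em Einige Bemerkungen zu der vorstehenden Arbeit des Herrn G.~P\'olya: \"Uber die Verteilung der quadratischen Reste und Nichtreste}, Nachr. Ges. Wiss. G\"ottingen (1918), pp.~30--36.

\bibitem{tao}
{\sc T.~Tao}, {\em The Erd\H{o}s discrepancy problem}, Discrete Anal. (2016), Paper No.~1.

\end{thebibliography}

\end{document}
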